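\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\ee}[1]{\mathrm e(#1)}
\title[Brownian motion and non-recurrence]
{Brownian motion and weakly mixing non-recurrence along multiplicative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A25; Secondary 37A44, 60G15}
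\keywords{Weak mixing, non-recurrence, multiplicative semigroups, Gaussian shifts, Brownian motion}

\begin{document}
\begin{abstract}
Answering a question of Bergelson, Liu showed that every finitely
generated multiplicative semigroup of positive integers is a set of
non-recurrence for a weakly mixing product of Gaussian shifts.
We give a short self-contained proof. One summation by parts against
Brownian motion produces a weakly mixing Gaussian sequence that is
almost surely bounded along a given part of the semigroup. The
non-returning set is the event that the sequence is large at time zero
and not large at any time in that part. The same argument yields Liu's
general criterion and Grivaux's non-recurrence criterion.
\end{abstract}
\maketitle

\section{Introduction}
By Poincar\'e's theorem, every set $A$ of positive measure in a
probability-preserving system meets $T^{-r}A$ for some
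$r\in\N=\{1,2,\ldots\}$. This can fail when $r$ is confined to
$\{2^m3^n:m,n\ge1\}$, as the rotation on five points shows.
Bergelson~\cite[Question~3]{Bergelson} asked in 1996 whether it can
fail for a weakly mixing system, where no rotation factor is available.
The question was still listed as open by Frantzikinakis, Host, and
Kra~\cite[Section~3.2]{FHK}. Liu~\cite[Theorem~1.1]{Liu} recently
settled it with the following theorem, of which we give a simpler proof.

\begin{theorem}\label{thm:main}
Let $\cP$ be a set of $d$ primes, $1\le d<\infty$, and let $S_{\cP}$
consist of the positive integers, including $1$, with no prime factor
outside $\cP$. Some invertible weakly mixing transformation $T$ of a
standard nonatomic probability space $(X,\cB,\mu)$ admits a Borel set
$A$ with
\[
 \mu(A)>0\qquad\text{and}\qquad
 A\cap T^{-r}A=\varnothing\quad(r\in S_{\cP}).
\]
One can take for $T$ a product of $d$ two-sided complex Gaussian shifts.
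\end{theorem}

The proof gives a more general statement at no extra cost.
Put $\T=\R/\Z$ and $\ee t=\exp(2\pi it)$. Call a nonempty set
$E\subset\N$ \emph{admissible} if there are real numbers
$t_1,t_2,\ldots>0$ with
\begin{equation}\label{eq:admissible}
 \sum_{j\ge1}t_j<\infty
 \qquad\text{and}\qquad
 \sup_{r\in E}\ \sum_{j\ge1}|\ee{rt_j}-1|<\infty.
\end{equation}

\begin{theorem}\label{thm:general}
Let $R=E_1\cup\cdots\cup E_d$, where each $E_i$ is admissible.
Assume that, for some $\alpha_1,\ldots,\alpha_m\in\T$ and $\delta>0$,
\begin{equation}\label{eq:separation}
 \max_{1\le a\le m}|\ee{r\alpha_a}-1|\ge\delta\qquad(r\in R).
\end{equation}
Then the conclusion of Theorem~\ref{thm:main} holds with $R$ in place
of $S_{\cP}$.
\end{theorem}

Liu's general criterion \cite[Theorem~1.2]{Liu} assumes
\eqref{eq:separation} for $R=F\cup E_1\cup\cdots\cup E_d$, where $F$ is
finite and $\gcd\{r\in E_i:r\ge N\}\to\infty$ as $N\to\infty$ for each
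$i$. By Lemma~\ref{lem:divisibility} below, the sets
$F\cup E_1,E_2,\ldots,E_d$ are then admissible. So that criterion is
contained in Theorem~\ref{thm:general}.

Two earlier proofs of non-recurrence along $S_{\cP}$ are known to us.
Liu's proof cuts each part of $S_{\cP}$ into alternating blocks and
builds two random series for it. It then makes a sum of mean square
errors smaller than an explicit threshold and deletes the returning
points from a set of positive measure. A footnote in \cite{Liu} reports
a shorter argument in unpublished notes communicated by Kra, which we
have not seen. That argument is based on the construction of
Grivaux~\cite{Grivaux}, whose criterion \cite[Theorem~1.1]{Grivaux}
rests on the Hilbert space operators of Eisner and
Grivaux~\cite[Theorem~2.1]{EG}. Our proof needs no alternating blocks,
no small errors and no operator theory, and it uses no result from
these papers. It recovers the non-recurrence conclusion of Grivaux's
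criterion as Corollary~\ref{cor:grivaux}.

Several ingredients do come from earlier work. Sorting the elements of
$S_{\cP}$ by a prime of maximal exponent is due to Badea and
Grivaux~\cite[Section~6.1]{BG}. Our denominators are chosen by a
simplified form of the recursion in \cite[Lemma~3.1]{Liu}, which has
precursors in \cite{EG,Maucourant}. Products are used to combine sets
of times in \cite[Section~4]{BDJLR}, and twisting by a rotation appears
in \cite{Grivaux,Liu}. Grivaux also links non-recurrence to boundedness
along a sequence, in her case boundedness of the powers of an operator.
Our Brownian model is a relative of the Kalisch-type Gaussian models
described in \cite[Section~2.2]{Grivaux}, and integration by parts
against Brownian motion goes back to Paley, Wiener, and
Zygmund~\cite{PWZ}.

The simplification comes from asking only for \emph{boundedness}.
Let $E$ be admissible, and let $\theta$ be a strictly increasing jump
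function on $[0,1]$ whose jumps have sizes $t_j$. For a complex
Brownian motion $B$, the sequence
\[
 Y_n=\int_0^1\ee{n\theta(s)}\,dB(s)\qquad(n\in\Z)
\]
is stationary and Gaussian. It is weakly mixing because $\theta$ is
injective. The integrand has total variation $\sum_j|\ee{nt_j}-1|$, so
summation by parts shows that $(Y_r)_{r\in E}$ is almost surely bounded.

Now let $E\subset S_{\cP}$ and take a prime $q\notin\cP$. From $q$
independent copies $Y^{(a)}$ of $Y$, form
$Z_n=q^{-1/2}\sum_{a=0}^{q-1}\ee{na/q}Y^{(a)}_n$. Then
$(Z_r)_{r\in E}$ is still bounded. It is also independent of $Z_0$,
because $\sum_a\ee{ra/q}=0$ when $q\nmid r$. For large $M$, the event
\[
 |Z_0|>M\ge\sup_{r\in E}|Z_r|
\]
therefore has positive probability. It cannot occur again at a time
$r\in E$, as this would require $|Z_r|>M$. Since $S_{\cP}$ is a union
of $d$ admissible sets, a product of $d$ such systems finishes the
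proof. Under the general hypothesis \eqref{eq:separation}, a linear
regression replaces the independence.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} lists the classical facts we use and turns
boundedness into non-recurrence. Section~\ref{sec:bounded} constructs
the bounded sequences and proves Theorem~\ref{thm:general}.
Section~\ref{sec:applications} deduces Theorem~\ref{thm:main}, its
version for translates, and Grivaux's criterion.

\section{Preliminaries and a Gaussian criterion}\label{sec:prelim}

\subsection{Measures and weak mixing}
A Borel probability measure $\sigma$ on $\T$ is \emph{continuous} if it
has no atoms. Its Fourier coefficients are
$\widehat\sigma(n)=\int\ee{nt}\,d\sigma(t)$. A probability-preserving
transformation $T$ is \emph{weakly mixing} if, for all $f,g\in L^2$,
the Ces\`aro means of $|\int f\cdot(g\circ T^n)-\int f\int g|$ tend to
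zero. A finite product of weakly mixing transformations is weakly
mixing; see \cite{CFS}.

\subsection{Gaussian shifts and Brownian motion}
A family $(Z_k)$ of complex random variables is \emph{complex Gaussian}
if the real and imaginary parts are jointly Gaussian with mean zero and
$\E Z_kZ_l=0$ for all $k,l$. Its law is determined by the covariances
$\E Z_k\overline{Z_l}$, and two uncorrelated subfamilies are
independent. A complex Gaussian sequence $(Z_n)_{n\in\Z}$ has
\emph{spectral measure} $\sigma$, a probability measure on $\T$, if
\[
 \E Z_k\overline{Z_l}=\widehat\sigma(k-l)\qquad(k,l\in\Z).
\]
Its law $\gamma_\sigma$ on $\C^\Z$ is then invariant under the shift
$(Tz)_k=z_{k+1}$, and $(\C^\Z,\gamma_\sigma,T)$ is a \emph{two-sided
complex Gaussian shift}. The variable $Z_0$ has the positive density
$\pi^{-1}e^{-|z|^2}$, so $\gamma_\sigma$ has no atoms.
The next fact is classical \cite[Chapter~14]{CFS}; we recall its proof.

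\begin{lemma}\label{lem:wm}
If $\sigma$ is continuous, then $(\C^\Z,\gamma_\sigma,T)$ is weakly
mixing.
\end{lemma}

\begin{proof}
The functions $f_u(z)=\exp(i\operatorname{Re}\sum_ku_kz_k)$, with
$u\in\C^\Z$ finitely supported, span a dense subspace of
$L^2(\gamma_\sigma)$. The Gaussian characteristic function gives
\[
 \int f_u\cdot(f_v\circ T^n)=e^{-c_n}\int f_u\int f_v,
 \qquad
 c_n=\tfrac12\operatorname{Re}\sum_{k,l}u_k\overline{v_l}\,
 \widehat\sigma(k-l-n).
\]
The sequence $(c_n)$ is bounded, and the Ces\`aro means of $|c_n|$ tend
to zero by Wiener's lemma. Hence so do those of $|e^{-c_n}-1|$.
\end{proof}

Let $B=(B_1+iB_2)/\sqrt2$, where $B_1,B_2$ are independent standard
Brownian motions on $[0,1]$. Its paths are continuous, so
\[
 B^*=\max_{0\le s\le1}|B(s)|<\infty\quad\text{almost surely}.
\]
The \emph{Wiener integral} $f\mapsto\int f\,dB$ is the complex linear
isometry from $L^2[0,1]$ to $L^2(\PP)$ that sends $1_{[0,s]}$ to
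$B(s)$. Its values form a complex Gaussian family; see
\cite[Chapter~7]{Janson}.

\subsection{From boundedness to non-recurrence}

\begin{proposition}\label{prop:criterion}
Let $E\subset\N$ be nonempty, and let $(Z_n)$ be a complex Gaussian
sequence with spectral measure $\sigma$. Suppose that
\[
 \sup_{r\in E}|Z_r|<\infty\ \text{ almost surely}
 \qquad\text{and}\qquad
 c:=\sup_{r\in E}|\widehat\sigma(r)|<1.
\]
Then, for some $M>0$, the Borel set
\[
 A=\{z\in\C^\Z:|z_0|>M\text{ and }|z_r|\le M\text{ for all }r\in E\}
\]
satisfies $\gamma_\sigma(A)>0$ and $A\cap T^{-r}A=\varnothing$ for
every $r\in E$.
\end{proposition}

\begin{proof}
Let $r\in E$. A point of $A$ has $|z_r|\le M$, while a point of
$T^{-r}A$ has $|z_r|>M$. So the two sets are disjoint for every $M$.

The variables $Z_r-\widehat\sigma(r)Z_0$ are uncorrelated with $Z_0$.
Thus $W=\sup_{r\in E}|Z_r-\widehat\sigma(r)Z_0|$ is independent of
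$Z_0$, and it is almost surely finite. Choose $L$ with $\PP(W\le L)>0$,
and then $M>0$ with $c(M+1)+L\le M$. By independence, the event
\[
 W\le L,\qquad M<|Z_0|\le M+1
\]
has positive probability. On this event $|Z_r|\le c(M+1)+L\le M$ for
all $r\in E$, so $(Z_n)\in A$.
\end{proof}

\section{Divisibility and bounded Gaussian sequences}\label{sec:bounded}

We first show that divisibility gives admissibility, and then that
admissibility gives boundedness.

\begin{lemma}\label{lem:divisibility}
A nonempty set $E\subset\N$ is admissible if there are arbitrarily
large integers $D$ for which $\{r\in E:D\nmid r\}$ is finite.
\end{lemma}

\begin{proof}
Choose such integers $D_1,D_2,\ldots$ in turn, with
\[
 D_j\ge2^j\max\bigl(\{1\}\cup
 \{r\in E:D_i\nmid r\text{ for some }i<j\}\bigr);
\]
the maximum is over a finite set. Put $t_j=1/D_j\le2^{-j}$.
Given $r\in E$, let $i$ be the least index with $D_i\nmid r$.
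Then $|\ee{rt_j}-1|$ vanishes for $j<i$, is at most $2$ for $j=i$, and
is at most $2\pi r/D_j\le2\pi2^{-j}$ for $j>i$. The sum over $j$ is
therefore at most $2+2\pi$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $E$ is admissible, there is a complex Gaussian sequence $(Y_n)$ with
continuous spectral measure such that $\sup_{r\in E}|Y_r|<\infty$
almost surely.
\end{proposition}

\begin{proof}
Take $(t_j)$ as in \eqref{eq:admissible}, and list the rationals of
$(0,1)$ without repetition as $s_1,s_2,\ldots$. Define
\[
 \theta(s)=\sum_{j:\,s_j<s}t_j\quad(0\le s\le1),
 \qquad
 Y_n=\int_0^1\ee{n\theta(s)}\,dB(s)\quad(n\in\Z).
\]
Since $\E Y_k\overline{Y_l}=\int_0^1\ee{(k-l)\theta(s)}\,ds$, the
spectral measure of $(Y_n)$ is the image of Lebesgue measure under
$\theta\bmod1$. It is continuous, because $\theta$ is strictly
increasing and so each point of $\T$ has at most countably many
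preimages.

Fix $n$. Let $\theta_J$ be defined like $\theta$, using only the terms
with $j\le J$, and put $f_J(s)=\ee{n\theta_J(s)}$. This is a
left-continuous step function of modulus one. For $j\le J$ it has at
$s_j$ a jump $\Delta_j$ with $|\Delta_j|=|\ee{nt_j}-1|$, and it has no
other jumps. Hence $f_J=f_J(1)-\sum_{j\le J}\Delta_j1_{[0,s_j]}$, and
\[
 \Bigl|\int f_J\,dB\Bigr|
 =\Bigl|f_J(1)B(1)-\sum_{j\le J}\Delta_jB(s_j)\Bigr|
 \le\Bigl(1+\sum_{j\ge1}|\ee{nt_j}-1|\Bigr)B^*.
\]
As $J\to\infty$, we have $f_J\to\ee{n\theta}$ uniformly. So
$\int f_J\,dB\to Y_n$ in $L^2(\PP)$, and almost surely along a
subsequence. Thus $|Y_n|$ obeys the same bound almost surely.
By \eqref{eq:admissible}, the factor in front of $B^*$ is bounded as
$n$ ranges over the countable set $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $i$. Let $Y^{(0)},\ldots,Y^{(m)}$ be independent copies of the
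sequence that Proposition~\ref{prop:bounded} provides for $E_i$, and
let $\nu$ be their spectral measure. With $\alpha_0=0$, put
\[
 Z_n=\frac1{\sqrt{m+1}}\sum_{a=0}^m\ee{n\alpha_a}\,Y_n^{(a)}.
\]
This is a complex Gaussian sequence, almost surely bounded along $E_i$.
Its spectral measure $\sigma_i$ is the average of the translates of
$\nu$ by $\alpha_0,\ldots,\alpha_m$, so it is continuous.
For $r\in E_i$, condition \eqref{eq:separation} and the parallelogram
law give some $a\ge1$ with $|1+\ee{r\alpha_a}|\le\sqrt{4-\delta^2}$.
Therefore
\[
 |\widehat{\sigma_i}(r)|
 =\frac{|\widehat\nu(r)|}{m+1}\Bigl|\sum_{a=0}^m\ee{r\alpha_a}\Bigr|
 \le\frac{m-1+\sqrt{4-\delta^2}}{m+1}<1.
\]
Proposition~\ref{prop:criterion} now gives a Borel set $A_i$ of
positive $\gamma_{\sigma_i}$-measure with no return at any time in
$E_i$.

Let $(X,\cB,\mu,T)$ be the product of these $d$ Gaussian shifts.
It is standard, nonatomic and invertible, and it is weakly mixing by
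Lemma~\ref{lem:wm}. The set $A=A_1\times\cdots\times A_d$ has positive
measure. If $r\in E_i$, the $i$th factor of $A\cap T^{-r}A$ is empty.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Finitely generated semigroups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\in\cP$, let $E_p$ be the set of $r\in S_{\cP}$ in whose
factorization no prime has a larger exponent than $p$. These $d$ sets
cover $S_{\cP}$. If $r\in E_p$ and $p^k\nmid r$, then all $d$ exponents
of $r$ are less than $k$, which leaves at most $k^d$ possibilities for
$r$. So $E_p$ is admissible by Lemma~\ref{lem:divisibility}.
For a prime $q\notin\cP$, we have
$|\ee{r/q}-1|\ge|\ee{1/q}-1|>0$ for all $r\in S_{\cP}$.
Apply Theorem~\ref{thm:general} with $m=1$ and $\alpha_1=1/q$.
\end{proof}

Any finitely generated multiplicative semigroup of positive integers
lies in some $S_{\cP}$, and so is covered by the theorem.

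\subsection{Translates}
Admissibility survives translation, so the same proof gives
\cite[Corollary~4.5]{Liu}, now with a product of Gaussian shifts.

\begin{corollary}\label{cor:translates}
For each $h\in\Z$, the conclusion of Theorem~\ref{thm:main} holds with
$(S_{\cP}+h)\cap\N$ in place of $S_{\cP}$.
\end{corollary}

\begin{proof}
We may assume $h\ne0$. Each set $(E_p+h)\cap\N$ is admissible, since
$|\ee{(r+h)t_j}-1|\le|\ee{rt_j}-1|+2\pi|h|t_j$.
Choose $k$ with $2^k>|h|$. All but finitely many $r\in S_{\cP}$ are
divisible by $p^k$ for some $p\in\cP$, and then
$\ee{(r+h)/p^k}=\ee{h/p^k}\ne1$. Hence \eqref{eq:separation} holds for
the $d$ numbers $1/p^k$ together with one irrational number, which
handles the finitely many remaining positive times.
\end{proof}

\subsection{Grivaux's criterion}
The following is the non-recurrence statement of
\cite[Theorems~1.1 and~2.6]{Grivaux}, with a Gaussian shift in place of
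a Hilbert space operator.

\begin{corollary}\label{cor:grivaux}
Let $1\in Q\subset\N$. Assume that $\zeta$ and $\lambda_j\ne1$,
$j\ge1$, are complex numbers of modulus one with
\[
 \inf_{r\in Q}|\zeta^r-1|>0
 \qquad\text{and}\qquad
 \lim_{j\to\infty}\sup_{r\in Q}|\lambda_j^r-1|=0.
\]
Then some weakly mixing complex Gaussian shift has a Borel set of
positive measure with no return at any time in $Q$.
\end{corollary}

\begin{proof}
After passing to a subsequence and conjugating some terms, we have
$\sup_{r\in Q}|\lambda_j^r-1|\le2^{-j}$ and $\lambda_j=\ee{t_j}$ with
$0<t_j\le1/2$. Taking $r=1$ gives $4t_j\le|\lambda_j-1|\le2^{-j}$.
So $Q$ is admissible, and Theorem~\ref{thm:general} applies with
$d=m=1$ and $\ee{\alpha_1}=\zeta$.
\end{proof}

\end{document}
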